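\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\err}{\mathrm{err}_n}
\newcommand{\one}{\mathbf 1}
\newcommand{\se}{\mathsf e}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\bar}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp rates for the properly-weighted graph Laplacian]{Sharp consistency and convergence rates for the properly-weighted graph Laplacian}
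\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The properly-weighted graph Laplacian of Calder and Slep\v cev extends finitely many labels to $n$ random points in $\R^d$. It uses a graph of bandwidth $\eps$ and a weight that blows up at the labels with exponent $\alpha>d-2$ and is capped at a level $\zeta$. We prove that the method is consistent if and only if $n\eps^d\to\infty$ and $\zeta\gg n\eps^2+\log(1/\eps)$. The graph need not be connected, and the convergence is uniform on its giant component.

For smooth domains and densities the uniform error is at most of order
\[
\frac1{n\eps^d}+\frac{n\eps^2+\log(1/\eps)}{\zeta}+\eps^{\min\{1,\alpha+2-d\}}\log^C(1/\eps).
\]
Lower bounds show that each term is needed, apart from the last logarithmic factor. For $\alpha\ge d-1$ the best rate is $n^{-1/(d+1)}$, up to logarithms.
\end{abstract}

\keywords{semi-supervised learning, graph Laplacian, convergence rates, sparse random geometric graphs, large-scale regularity}
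\subjclass{35J20, 35B65, 60K35, 62G20, 65N12}
\maketitle

\section{Introduction}

Graph-based semi-supervised learning uses the geometry of a large unlabeled sample to spread a few labels over it. The classical method \cite{ZGL} takes the harmonic extension of the labels on a neighborhood graph. When the number of labels is fixed and the sample grows, this extension becomes flat away from spikes at the labels \cite{NSZ}, because points have no capacity in dimension $d\ge2$. Shi, Osher and Zhu \cite{SOZ} proposed to strengthen the edges at the labels. Calder and Slep\v cev \cite{CS} instead multiplied the energy by a weight of order $\dist(x,\Gamma)^{-\alpha}$, capped at a level $\zeta$, where $\Gamma$ is the labeled set.

The main result of \cite{CS}, Theorem 3.1 there, states that the minimizers converge almost surely, in an $L^2$ sense, to the solution of a continuum problem. It assumes $\alpha>d-2$, $\zeta\gg n\eps^2$, and that the bandwidth $\eps$ is much larger than the $\infty$-transportation distance between the sample and its law. The last condition forces $n\eps^d\gg\log n$, and no rate is given. A pointwise estimate near the labels \cite[Theorem 4.1]{CS} is informative when $\alpha>d+2$ and $n\eps^{d+4}\gg\log n$.

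Several later works treat related problems. The condition on $\eps$ in $\Gamma$-convergence arguments was relaxed to $n\eps^d\gg\log n$ for $d=2$ in \cite{CCS}, and Sobolev inequalities at the transportation scale are proved in \cite{MvG}. Du and Scott \cite{DS} study nonlocal energies with singular weights. Rates are known for Laplacian learning with a growing number of labels \cite{CST}. For finitely many labels, $L^1$ rates are known for Poisson learning when $\eps$ exceeds roughly $n^{-1/(3d)}$ \cite{BCMHY}. On sparse graphs the closest results are the homogenization theorem of Braides and Caroccia \cite{BC} and the optimal rates and large-scale regularity of Armstrong and Venkatraman \cite{AV1,AV2}. These concern Poisson clouds of constant intensity, without singular weights or point constraints. We know of no earlier rate, or uniform convergence theorem, for the method of \cite{CS}.

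In this paper we find all pairs $(\eps,\zeta)$ for which the method is consistent, and we determine its error in the maximum norm. An electrical picture explains the answer. The edges at a label have combined resistance of order $n\eps^2/\zeta$. In the plane, the region where the weight is capped adds a resistance of up to $\log(1/\eps)/\zeta$. The graph does not resolve the ball of radius $\eps$ around a label, whose continuum resistance is of order $\eps^{\alpha+2-d}$, nor a layer of width $\eps$ at the boundary. Finally, the number of neighbors of a vertex has relative fluctuations of order $(n\eps^d)^{-1/2}$. These average out to first order and leave a bias of order $(n\eps^d)^{-1}$.

The proofs adapt several known ideas. We coarse-grain around percolation defects, as in \cite{AD,AV1}, and obtain regularity by the compactness method of Avellaneda and Lin \cite{AL}. We measure the consistency error in a dual norm, which is also the viewpoint of \cite{GLV}. The resulting energy estimate gives only the square root of the correct rate. We square it by duality with a regularized Green's function, as in the maximum norm analysis of finite elements \cite{Scott}.

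\subsection{Model and definitions}

Let $d\ge2$ and let $\Omega\subset\R^d$ be a bounded connected Lipschitz domain. Let $x_1,x_2,\dots$ be independent samples of a probability measure $\mu$ with positive density $\rho\in C(\bar\Omega)$. Put $X_n=\{x_1,\dots,x_n\}$ and $\mu_n=\frac1n\sum_{i\le n}\delta_{x_i}$. The labels are a nonconstant function $g$ on a finite set $\Gamma\subset\Omega$, and $\X_n=X_n\cup\Gamma$. For rates we assume, as in \cite[Section 2.2]{CS}, that
\begin{equation}\tag{S}\label{S}
\partial\Omega\in C^{2,\sigma}\quad\text{and}\quad\rho\in C^{1,\sigma}(\bar\Omega)\quad\text{for some }\sigma\in(0,1).
\end{equation}

The kernel $\eta\ge0$ is bounded, radial and radially nonincreasing, with $\eta(\xi)\ge1$ for $|\xi|\le1$ and $\eta(\xi)=0$ for $|\xi|>2$. Let $\eta_\eps=\eps^{-d}\eta(\cdot/\eps)$ and $\sigma_\eta=\int\eta(\xi)\xi_1^2\,d\xi$. Write $t(x)=\dist(x,\Gamma)$. The weight $\gamma\in C^\infty(\bar\Omega\setminus\Gamma)$ satisfies $\gamma\ge1$ and equals $1+(r_0/t)^\alpha$ near $\Gamma$, where $r_0>0$ and
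\[
\beta:=\alpha+2-d>0.
\]
For $\zeta\ge1$ let $\gamma_\zeta=\min\{\gamma,\zeta\}$. Note that $\gamma$ is comparable to $t^{-\alpha}$ and that $|\nabla\log\gamma_\zeta|\le C/t$. Define
\begin{align*}
a_n(v,w)&=\frac1{n^2\eps^2}\sum_{x,y\in\X_n}\gamma_\zeta(x)\eta_\eps(x-y)(v(x)-v(y))(w(x)-w(y)),\\
a(v,w)&=\sigma_\eta\int_\Omega\gamma\rho^2\,\nabla v\cdot\nabla w\,dx,\qquad \cL v=-\sigma_\eta\divv(\gamma\rho^2\nabla v).
\end{align*}
We write $a^\zeta$ for $a$ with $\gamma_\zeta$ in place of $\gamma$. We set $E_n(v)=a_n(v,v)$, and $E_n(v;B)$ is the part of this sum with $x\in B$.

The learned function $u_n$ minimizes $E_n$ subject to $u_n=g$ on $\Gamma$. Thus, with $I_{n,z}=a_n(u_n,\one_{\{z\}})$,
\begin{equation}\label{EL}
a_n(u_n,\phi)=\sum_{z\in\Gamma}I_{n,z}\,\phi(z)\qquad\text{for all }\phi:\X_n\to\R.
\end{equation}
Join $x$ and $y$ by an edge if $\eta_\eps(x-y)>0$, and let $\cC_n$ be the set of vertices connected to $\Gamma$. On $\cC_n$ the minimizer is unique and lies between $\min g$ and $\max g$. On every other component it is an arbitrary constant. The continuum solution $u$ minimizes $a(u,u)$ subject to $u=g$ on $\Gamma$, and we study
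\[
\err=\max_{x\in\cC_n}|u_n(x)-u(x)|.
\]
We use the abbreviations
\[
N=n\eps^d,\qquad\lambda=\log\frac1\eps,\qquad\kappa=\frac{n\eps^2+\lambda}{\zeta},\qquad\nu=\frac1N+\eps^2,\qquad\beta_1=\min\{\beta,1\}.
\]
Constants $C,c>0$ depend on $\Omega,\rho,\Gamma,g,\gamma,\eta$, but not on $n,\eps,\zeta$. The symbol $\Lambda$ stands for $\lambda^C$, where $C$ may change from line to line. The hard constraint $\zeta=\infty$ allowed in \cite{CS} is covered by letting $\zeta\to\infty$ with $n$ and $\eps$ fixed.

\subsection{Outline}
Section \ref{sec:cont} contains pointwise bounds for the continuum problem. In Section \ref{sec:conv} we state the main results and develop the estimates that link the graph to the continuum. Section \ref{sec:reg} proves a H\"older estimate at the labels with the optimal exponent. The main results are proved in Section \ref{sec:proofs}. The appendix contains background material and the concentration estimates.

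\section{Analysis of the continuum problem}\label{sec:cont}

Let $H^1_\gamma=\{v\in H^1(\Omega):a(v,v)<\infty\}$. We use the following facts from \cite[Section 2.1]{CS}. Each $v\in H^1_\gamma$ has a trace $v(z)$ at $z\in\Gamma$, which depends continuously on $v$, and $\fint_{B(z,r)}|v-v(z)|\to0$ as $r\to0$. The functions with zero trace form the closure of $C_c^\infty(\bar\Omega\setminus\Gamma)$. The minimizer $u$ exists and is unique.

\begin{lemma}\label{lem:cont}
\emph{(i)} We have $u\in C(\bar\Omega)$ and $|u(x)-g(z)|\le C|x-z|^\beta$ for $z\in\Gamma$. For some $z\in\Gamma$ and all small $r$, $\sup_{B(z,r)}|u-g(z)|\ge cr^\beta$.

\emph{(ii)} Under \eqref{S}, $u\in C^{2,\sigma}_{loc}(\bar\Omega\setminus\Gamma)$ and $|\nabla^ju|\le Ct^{\beta-j}$ for $j=1,2$.

\emph{(iii)} Assume \eqref{S}. Let $x\in\Omega$ and $r\le t(x)/4$, and let $f$ be supported in $B(x,r)$ with $|f|+r|\nabla f|\le Cr^{-d}$. Let $\psi\in H^1_\gamma$ have zero trace and satisfy $a(\psi,\phi)=\int_\Omega f\phi$ for all $\phi$ with zero trace. Then, with $\varrho(y)=\min\{t(y),|y-x|+r\}$,
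\[
\gamma|\nabla^j\psi|\le C\varrho^{2-d-j}\quad(j=1,2),\qquad\text{and}\qquad|\psi|\le Ct^\beta\quad\text{where }t\le c\,t(x).
\]
\end{lemma}

\begin{proof}
We use the classical truncation argument for Green's functions; compare \cite{GW}. There are numbers $I_z$ such that $a(u,\phi)=\sum_zI_z\phi(z)$ for all $\phi\in H^1_\gamma$. Let $T$ be the projection of $\R$ onto an interval of length $k$, and let $v$ be $u$ or $\psi$. Testing with $T(v)-T(0)$ gives
\begin{equation}\label{band}
a(T(v),T(v))\le Ck.
\end{equation}
Let $B=B(y,s)\cap\Omega$ with $s\le c\,t(y)$, and let $m$ be a median of $v$ on $B$. Apply the Sobolev--Poincar\'e inequality, with an exponent $q>2$, to $\min\{(v-m)_\pm,k\}$. By \eqref{band},
\[
k^2\left(\frac{|B\cap\{|v-m|>k\}|}{|B|}\right)^{2/q}\le\frac{Cks^{2-d}}{\gamma(y)}.
\]
Integration in $k$ yields $\fint_B|v-m|\le Cs^{2-d}/\gamma(y)$.

For $v=u$ take $s=c\,t(y)$. By the De Giorgi--Nash estimates, $u$ is continuous off $\Gamma$ and its oscillation on $B(y,s/2)\cap\Omega$ is at most $Ct(y)^\beta$. Summing over dyadic annuli gives the upper bound in (i), and the Schauder estimates give (ii). For $v=\psi$ take $s=c\varrho(y)$. Then $f$ vanishes on $B$ unless $s\le Cr$, so the Schauder estimates give the derivative bounds in (iii). Where $t\le t(x)/2$ we have $\varrho=t$, and the bound on $\psi$ follows by integration.

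Finally, some $I_z$ is nonzero, because $a(u,u)>0$. Take $\phi$ supported in $B(z,r)$, equal to $1$ on $B(z,r/2)$, with $a(\phi,\phi)\le Cr^{-\beta}$. By \eqref{band}, $I_z^2=a(u,\phi)^2\le Cr^{-\beta}\sup_{B(z,r)}|u-g(z)|$.
\end{proof}

\section{Discrete to continuum convergence}\label{sec:conv}

Our first result characterizes consistency. In asymptotic statements, $\eps=\eps_n$ and $\zeta=\zeta_n$ are deterministic sequences.

\begin{theorem}[Consistency]\label{thm:main}
Let $\eps_n\to0$. The following are equivalent.
\begin{enumerate}
\item[(a)] $n\eps_n^d\to\infty$ and $\zeta_n\gg n\eps_n^2+\log(1/\eps_n)$.
\item[(b)] $\mu_n(\cC_n)\to1$ and $\max_{\cC_n}|u_n-u|\to0$ in probability.
\item[(c)] $\mu_n(\cC_n)\to1$ and $\int_{\cC_n}|u_n-u|^2\,d\mu_n\to0$ in probability.
\end{enumerate}
Moreover, there are $C,c>0$ with the following properties. If \emph{(a)} holds and $n\eps_n^d\ge C\log\log n$, then the limits in \emph{(b)} hold almost surely. If $n\eps_n^d\le c\log\log n$ for large $n$, then almost surely $\cC_n=\Gamma$ for infinitely many $n$.
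\end{theorem}

\begin{theorem}[Rate]\label{thm:rate}
Assume \eqref{S} and let $\eps\le1/3$. With probability at least $1-Ce^{-cn\eps^d}-Cn^{-2}$, the set $\cC_n$ is connected, $\mu_n(\cC_n)\ge1-C\nu$, and
\[
\max_{\cC_n}|u_n-u|\le C\left(\frac1{n\eps^d}+\frac{n\eps^2+\log(1/\eps)}\zeta+\eps^{\min\{1,\alpha+2-d\}}\log^C\frac1\eps\right).
\]
\end{theorem}

For $\alpha\ge d-1$, $\eps=n^{-1/(d+1)}$ and $\zeta\ge n\eps$, the error is therefore at most $Cn^{-1/(d+1)}\log^Cn$. At this bandwidth the graph Laplacian is not pointwise consistent, since $n\eps^{d+2}\to0$.

\begin{remark}
The hypotheses of \cite[Theorem 3.1]{CS} imply (a) and $N\gg\log n$, so Theorem \ref{thm:main} upgrades its conclusion to almost sure uniform convergence. Continuity of $\rho$ up to $\partial\Omega$ is used only in Lemma \ref{lem:decay}, for balls near the boundary. If $\rho$ is merely continuous in $\Omega$ and bounded between positive constants, the same proof shows that (a) gives uniform convergence on compact subsets of $\Omega$, and hence the $L^2$ convergence.
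\end{remark}

\subsection{The negative results}
Each term in Theorem \ref{thm:rate} has a corresponding lower bound. We do not determine the optimal power of the logarithm in the last term.

\begin{theorem}[Lower bounds]\label{thm:lower}
Let $\eps\to0$ and $N\to\infty$. Each of the following inequalities holds with probability tending to one.
\begin{enumerate}
\item[(i)] For $0<\beta'<\beta$, $\err\ge c\min\{\kappa,1\}-C\eps^{\beta'}$, with constants depending on $\beta'$.
\item[(ii)] If \eqref{S} holds and $\zeta=\infty$, then $\err\ge c\eps^\beta$.
\item[(iii)] If \eqref{S} holds and $\zeta\to\infty$, then $\err\ge c\eps-C/N$.
\item[(iv)] If $\Omega$ is smooth and $|\Gamma|=2$, there is a smooth positive density such that $\err\ge c(\eps+1/N)\ge cn^{-1/(d+1)}$ for all such sequences with $\zeta\to\infty$.
\end{enumerate}
\end{theorem}

\subsection{Estimates for the passage to the continuum}

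From now on $N\ge N_0$ and $\eps\le\eps_0$, for a large constant $N_0$ and a small constant $\eps_0$. Outside this range Theorem \ref{thm:rate} is trivial, after $C$ is enlarged and $c$ is reduced. (For $\eps>\eps_0$, connectivity holds as soon as the sample is $c\eps_0$-dense.) We extend $\rho$ by zero. Let $\pi:\Omega'\to\bar\Omega$ be the reflection of Appendix \ref{app:back}, defined on a neighborhood $\Omega'$ of $\bar\Omega$, and let $L\ge1$ be its Lipschitz constant.

\subsubsection*{The lattice}
Let $n'\in(n/2,n]$ and $\eps'\in(\eps/2,\eps]$ be powers of two, and let $h=\eps'/(10\sqrt d\,L)$. A \emph{site} is a point $k\in h\Z^d$, and its cell is $Q_k=k+[0,h)^d$. Two sites are neighbors if their distance is $h$, and $*$-neighbors if their $\ell^\infty$ distance is $h$. Paths of sites move between neighbors. For $k\in\Omega'$ let
\[
S_k=\Omega\cap B(\pi(k),\eps'/3).
\]
Then $Q_k\cap\Omega\subset S_k$ and $\mu(S_k)\ge c\eps^d$. For neighbors $j,k$, the set $S_j\cup S_k$ has diameter less than $\eps$.

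A site $k\in\Omega'$ is \emph{thin} if $S_k$ contains fewer than $n'\mu(S_k)/2$ of the points $x_1,\dots,x_{n'}$. A site is \emph{bad} if it lies within $20\eps'$ of a thin site. A \emph{cluster} is a $*$-connected component $A$ of the set of bad sites. Let $\hat A$ be the set of sites from which every path to infinity meets $A$; its diameter is at most $C\eps|A|$. Let $\partial A$ be the set of $*$-neighbors of $A$ outside $\hat A$. This set contains no bad site, every path leaving $\hat A$ enters it, and it is connected by Kesten's lemma (Appendix \ref{app:back}).

A \emph{hole} is a set $\hat A$ that is maximal under inclusion. The \emph{backbone} consists of the sites in no hole. If $\hat A$ is a hole, then $\partial A$ lies in the backbone. Indeed, if $\partial A$ met some $\hat A'$, it would be contained in $\hat A'$, being connected and disjoint from $A'$. This would give $\hat A\subsetneq\hat A'$. It follows that holes containing neighboring sites intersect. Their boundaries then intersect too, as one sees by following a path out of the intersection.

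For $k$ in the backbone put $k^*=k$. For any other site choose a hole $\hat A\ni k$ and a site $k^*\in\partial A$. We have shown that
\begin{equation}\label{detour}
\parbox{0.83\textwidth}{for neighbors $j,k$, the sites $j^*$ and $k^*$ are joined by a backbone path contained in the union of $\{j,k\}$ and the boundaries of their holes.}
\end{equation}

We measure the local defects of the sample by
\[
D_k=1+\max\{|A|:\dist(k,\hat A)\le20\eps'\},\qquad\Xi_k=\eps^{-d}\sup_S|\mu_n(S)-\mu(S)|.
\]
The maximum is over clusters, with $\max\emptyset=0$. The supremum is over intersections of $B(k,5\eps)$ with a ball and an axis-parallel box. Put
\[
Y_k=\Xi_k+D_k^{d+1}\one_{\{D_k>1\}}.
\]
The next lemma is proved in Appendix \ref{app:conc}.

\begin{lemma}\label{lem:event}
There is $p\ge2$ such that, with $\ell=\eps\lambda^p$, the following hold with probability at least $1-n^{-2}$.
\begin{enumerate}
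\item[(G1)] $D_k\le C\lambda$ for all $k$.
\item[(G2)] $\sum_{k\in B}\eps^dY_k^8\le C\nu^4\ell^d$ for all balls $B$ of radius $\ell$, with $C$ independent of $\min_{\bar\Omega}\rho$.
\end{enumerate}
The following event depends on $(n,\eps)$ only through $(n',\eps')$, and has probability at least $1-Ce^{-cN}$.
\begin{enumerate}
\item[(G3)] For each $z\in\Gamma$, we have $D_k=1$ if $z\in Q_k$, and
\[
\sum_{k\in\Omega}(|k-z|+h)^{2-2d}D_k^{2d+2}\le2\sum_{k\in\Omega}(|k-z|+h)^{2-2d}.
\]
\end{enumerate}
\end{lemma}

Let $\cA$ be the event that (G1)--(G3) hold. In the rest of this section and in Section \ref{sec:reg} we work on $\cA$. Since $\mu_n(B(k,5\eps))\le C\eps^d(1+Y_k)$, (G2) gives
\begin{equation}\label{mass}
\int_{B(x,r)}\int\eta_\eps(y-y')\,d\mu_n(y')\,d\mu_n(y)\le Cr^d\qquad(r\ge\ell).
\end{equation}

\subsubsection*{Interpolation}
For $v:\X_n\to\R$ define the averaged gradient $e_v$ by
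\[
e_v(x,r)^2=\frac1{r^d\eps^2}\int_{B(x,r)}\int\eta_\eps(y-y')|v(y)-v(y')|^2\,d\mu_n(y')\,d\mu_n(y).
\]
By Fubini's theorem, $\int_{B(x,r)}e_v(y,\ell)^2dy\le Cr^de_v(x,r+\ell)^2$ for $r\ge\ell$, and
\begin{equation}\label{fubini}
\int_\Omega e_v(y,\ell)^2\,dy+\int_{\Omega\cap\{t\ge2\ell\}}\gamma_\zeta(y)\,e_v(y,\ell)^2\,dy\le CE_n(v).
\end{equation}
If $k\in\Omega'$ is not thin, let $\langle v\rangle_k$ be the mean of $v$ on $X_n\cap S_k$. For $k$ within $\ell/2$ of $\Omega$ let $v_k=\langle v\rangle_{k^*}$. Put $\ell_0=\ell/(10L)$, let $J$ be a standard radial mollifier at scale $\ell_0$, and set
\[
\bar v=\sum_kv_k\one_{Q_k},\qquad\tilde v=J*\bar v\quad\text{on }\Omega.
\]
By (G1), $\tilde v(x)$ is a convex combination of values of $v$ in $B(x,\ell)$.

Let $q_k=e_v(\pi(k),\eps)$. If $j,k$ are neighbors and neither is thin, then $\mu_n(S_j),\mu_n(S_k)\ge c\eps^d$, and Jensen's inequality gives
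\begin{equation}\label{local}
|\langle v\rangle_j-\langle v\rangle_k|^2+\eps^{-d}\int_{S_k}|v-\langle v\rangle_k|^2\,d\mu_n\le C\eps^2q_k^2.
\end{equation}
Put $G_k=\sum_{|i-k|\le\ell_0}(1+|i-k|/\eps)^{-d-1}q_i$. For $|j-k|\le3\eps$, apply \eqref{detour} and \eqref{local} along a monotone path from $k$ to $j$. This gives
\begin{equation}\label{jump}
|v_j-v_k|\le C\eps\sum_{|i-k|\le C\eps D_k}q_i\le C\eps D_k^{d+1}G_k\le C\eps(1+Y_k)G_k.
\end{equation}
In particular, the measure $\nabla\bar v$ has mass at most $C\eps^d(1+Y_k)G_k$ on $\bar{Q_k}$. The balls $B(\pi(k),\eps)$ have bounded overlap. So for $x\in\Omega$, Young's convolution inequality gives
\begin{equation}\label{young}
\sum_{|k-x|\le2\ell_0}\eps^dG_k^2\le C\ell^de_v(x,\ell)^2.
\end{equation}
By the Cauchy--Schwarz inequality and (G2), it follows that
\begin{equation}\label{block}
\sum_{|k-x|\le2\ell_0}\eps^d\Big(1+\frac{Y_k}{\sqrt\nu}\Big)(1+Y_k)^3G_k\le C\ell^de_v(x,\ell).
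\end{equation}

\begin{lemma}\label{lem:interp}
\emph{(i)} For every $v$ we have $|\nabla\tilde v|\le Ce_v(\cdot,\ell)$ in $\Omega$.

\emph{(ii)} The set $\cC_n$ is connected, $\mu_n(\cC_n)\ge1-C\nu$, and $\bar v$ depends only on $v|_{\cC_n}$.

\emph{(iii)} On each component other than $\cC_n$, let $u_n$ equal $(u_n)_k$ for some cell $Q_k$ meeting that component. There is a length $\ell_1=\Lambda\eps$, with $\ell_1\ge\lambda\ell$, such that
\[
|u_n(x)-\tilde u_n(x)|\le\ell_1e_{u_n}(x,\ell)\qquad\text{for all }x\in X_n\text{ with }t(x)\ge10\ell.
\]
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{jump} and \eqref{block}.

(ii) By \eqref{detour} and the connectedness of $\Omega$, any two backbone sites within $\ell$ of $\Omega$ are joined by a backbone path in $\Omega'$. So the sample points in their sets $S_k$ lie in one component, which contains $\Gamma$ by (G3). A cell containing a vertex outside this component has $D_k>1$, hence $Y_k\ge1$. These cells have total $\mu_n$-mass at most $C\sum_k\eps^dY_k^8\le C\nu$.

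(iii) Call a vertex \emph{regular} if the site of its cell is within $3\eps$ of the backbone. Suppose an edge joins a cell of a hole $\hat A$ to a cell outside it. A monotone path between the two sites meets $\partial A$, so both endpoints are regular. Hence a connected set of irregular vertices lies in the cells of a single hole, and has diameter at most $C\eps\lambda$. No site within $10\eps$ of the backbone is thin, so regular vertices belong to $\cC_n$.

Let $e=e_{u_n}(x,\ell)$. For $|k-x|\le2\ell_0$ we have $Y_k\le\Lambda$ and $q_k\le G_k\le\Lambda e$. So \eqref{jump} gives $|(u_n)_k-\tilde u_n(x)|\le\Lambda\eps e$ for these $k$. This proves the claim for $x\notin\cC_n$.

Now let $y\in B(x,\ell_0)$ be a regular vertex. Each cell containing a neighbor of $y$ is joined to the backbone by a path of bounded length without thin sites. By \eqref{local},
\[
\eps^{-d}\int_{\{|y'-y|\le2\eps\}}|u_n(y')-\tilde u_n(x)|\,d\mu_n(y')\le\Lambda\eps e.
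\]
There are at least $cN$ vertices within $\eps$ of $y$. By \eqref{EL}, $u_n(y)$ is therefore an average of neighboring values with coefficients at most $C/N$. Thus $|u_n(y)-\tilde u_n(x)|\le\Lambda\eps e$. This settles the case where $x$ is regular. If $x\in\cC_n$ is irregular, apply the maximum principle on the maximal connected set of irregular vertices containing $x$.
\end{proof}

We keep this choice of $u_n$ and $\ell_1$ from now on. The next lemma is the central estimate. It holds for all graph functions at once, and no logarithm multiplies $\sqrt\nu$. We write $f^*(x)=\sup_{B(x,\ell)\cap\Omega}|f|$ and
\[
b(x)=\sqrt\nu+\frac\ell{t(x)}+\osc_{B(x,\ell)}\rho.
\]
Since $\rho$ is extended by zero, $b$ is of order one within distance $\ell$ of $\partial\Omega$.

\begin{lemma}[Weak consistency]\label{lem:key}
Let $\psi\in C^2(\bar\Omega)$ with $\nabla\psi=0$ on $\{t\le10\ell\}$. For every $v:\X_n\to\R$,
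\[
|a_n(v,\psi)-a^\zeta(\tilde v,\psi)|\le C\int_\Omega\gamma_\zeta\,e_v(\cdot,\ell)\big(b\,|\nabla\psi|^*+\ell\,|\nabla^2\psi|^*\big)\,dx.
\]
\end{lemma}

\begin{proof}
Define the antisymmetric kernel
\begin{equation}\label{kernel}
K(x,y)=K_\psi(x,y)=\frac{\gamma_\zeta(x)+\gamma_\zeta(y)}{2\eps^2}\,\eta_\eps(x-y)(\psi(x)-\psi(y)).
\end{equation}
For a measure $m$ let $T_m(v)=\iint K(x,y)(v(x)-v(y))\,dm\,dm$. The edges at labels do not contribute to $a_n(v,\psi)$, so $a_n(v,\psi)=T_{\mu_n}(v)$.

We split the error into contributions of the sites $k$. For $x_0\in\Omega\cap B(k,2\ell_0)$ put
\[
P=\big(\gamma_\zeta|\nabla\psi|^*\big)(x_0),\qquad P'=b(x_0)P+\ell\big(\gamma_\zeta|\nabla^2\psi|^*\big)(x_0),\qquad H=PY_k+P'(1+Y_k).
\]
We claim that, for every such $x_0$, the contribution of $k$ is at most
\begin{equation}\label{cell}
C\eps^dH(1+Y_k)^3G_k.
\end{equation}
Only cells within $\ell_0$ of $\Omega$ will contribute, and for them $|\Omega\cap B(k,2\ell_0)|\ge c\ell^d$. Also $H\le CP'(1+Y_k/\sqrt\nu)$. So the lemma follows by averaging \eqref{cell} over $x_0$, summing over $k$ and using \eqref{block}.

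1. For $x\in Q_k\cap\Omega$ and $y\in\Omega$ we have $|K(x,y)|\le CP\eps^{-1}\eta_\eps(x-y)$ and
\[
K(x,y)=\eps^{-2}\eta_\eps(x-y)\big(\xi_k\cdot(x-y)+O(\eps P')\big),
\]
for some vector $\xi_k$ with $|\xi_k|\le CP$. This is Taylor's formula if $B(x_0,\ell)\subset\Omega$. Otherwise $P'\ge cP$, and we take $\xi_k=0$. By the layer cake formula, each component of $\eta_\eps(\xi)\xi$ is a superposition, of total mass $C\eps^{1-d}$, of indicators of balls intersected with coordinate half-spaces. Therefore, for all $j$,
\begin{equation}\label{disc}
\Big|\int_{Q_j}K(x,\cdot)\,d(\mu_n-\mu)\Big|+\Big|\int_{Q_k}K(\cdot,y)\,d(\mu_n-\mu)\Big|\le\frac{CH}\eps.
\end{equation}
Since $\eta_\eps(\xi)\xi$ is odd, $|\int K(x,\cdot)\,d\mu|\le CP'/\eps$. Hence $|\int K(x,\cdot)\,d\mu_n|\le CH/\eps$.

2. On $X_n$ write $v=\bar v+v'+v''$, where $v'$ equals $v-\bar v$ on backbone cells and vanishes elsewhere. First,
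\[
T_{\mu_n}(\bar v)-T_\mu(\bar v)=\sum_k\sum_j(v_k-v_j)\iint_{Q_k\times Q_j}K\,d(\mu_n\otimes\mu_n-\mu\otimes\mu).
\]
The term with index $k$ is bounded by \eqref{cell}, by \eqref{jump} and \eqref{disc}. Second, antisymmetry gives $T_{\mu_n}(v')=2\int v'(x)\int K(x,\cdot)\,d\mu_n\,d\mu_n(x)$. By \eqref{local},
\begin{equation}\label{vprime}
\int_{Q_j}|v'|\,d\mu_n\le C\eps^{d+1}(1+Y_k)G_k\qquad(|j-k|\le3\eps).
\end{equation}
So the part of $T_{\mu_n}(v')$ with $x\in Q_k$ is bounded by \eqref{cell}. Third, pairs with $x\in Q_k$ contribute to $T_{\mu_n}(v'')$ only if $D_k>1$, and then $P\le H$. For these pairs we use
\[
|v''(x)-v''(y)|\le|v(x)-v(y)|+|\bar v(x)-\bar v(y)|+|v'(x)|+|v'(y)|.
\]
We estimate the first term by the Cauchy--Schwarz inequality and the others by \eqref{jump} and \eqref{vprime}. The result is at most $C\eps^dP(1+Y_k)^3G_k$.

3. It remains to compare $T_\mu(\bar v)$ with $a^\zeta(\tilde v,\psi)$. Writing differences of $\bar v$ as integrals along segments, we get $T_\mu(\bar v)=\int F\cdot d\nabla\bar v$, where
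\[
F(x)=-\eps^{d+1}\int_{\R^d}\int_0^1(K\,\rho\otimes\rho)\big(x-\tau\eps\xi,\,x+(1-\tau)\eps\xi\big)\,\xi\,d\tau\,d\xi.
\]
Also $a^\zeta(\tilde v,\psi)=\int F'\cdot d\nabla\bar v$ with $F'=J*(\sigma_\eta\gamma_\zeta\rho^2\nabla\psi)$. On $\bar{Q_k}$ both $F$ and $F'$ equal $(\sigma_\eta\gamma_\zeta\rho^2\nabla\psi)(x_0)+O(P')$. So \eqref{jump} bounds the contribution of $k$ by \eqref{cell}.
\end{proof}

Fix a length $r_*=\Lambda\eps$ with $r_*\ge\lambda\ell_1$ and $r_*^\beta\ge\lambda\eps^{2-d}\ell^\alpha$. Fix also $r_1>0$ such that the balls $B(z,10r_1)$, $z\in\Gamma$, are disjoint and contained in $\Omega$.

\begin{lemma}[Discrete trace estimate]\label{lem:label}
For $z\in\Gamma$, $r_*\le r\le2r_1$ and every $v$,
\[
\Big(\fint_{B(z,r)}|\tilde v-v(z)|\Big)^2\le C(\kappa+r^\beta)\,E_n(v;B(z,2r)).
\]
\end{lemma}

\begin{proof}
Let $E=E_n(v;B(z,2r))$ and $z\in Q_k$. The edges from $z$ to $S_k$ give $|v(z)-v_k|^2\le Cn\eps^2E/\zeta\le C\kappa E$.

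Put $\Phi=\eps^{2-d}+\lambda$, so that $\Phi/\zeta\le\kappa$ and $\Phi\ell^\alpha\le2r^\beta$. The segment $[z,y]$ meets $\bar{Q_j}$ for a fraction at most $C(1+|j-z|/\eps)^{1-d}$ of the points $y\in B(z,\ell_0)$. By \eqref{jump},
\[
|v_k-\tilde v(z)|\le C\sum_{|j-z|\le2\ell_0}\eps^d(|j-z|+\eps)^{1-d}D_j^{d+1}G_j.
\]
By (G3) and \eqref{young}, the square of this is at most $C\Phi\ell^de_v(z,\ell)^2$. Since $1/\gamma_\zeta\le1/\zeta+Ct^\alpha$, we have
\begin{equation}\label{near}
\Phi\ell^de_v(z,3\ell)^2\le C\Phi(\zeta^{-1}+\ell^\alpha)E\le C(\kappa+r^\beta)E.
\end{equation}
Finally, $\fint_{B(z,r)}|\tilde v-\tilde v(z)|\le C\int_{B(z,r)}t^{1-d}e_v(\cdot,\ell)$ by Lemma \ref{lem:interp}(i). The part with $t\le2\ell$ is at most $C\ell e_v(z,3\ell)$, which is covered by \eqref{near}. The square of the remaining part is at most
\[
CE\int_{B(z,r)\setminus B(z,2\ell)}t^{2-2d}(\zeta^{-1}+t^\alpha)\,dx\le C(\Phi/\zeta+r^\beta)E.\qedhere
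\]
\end{proof}

\section{Regularity of the graph minimizers}\label{sec:reg}

The main result of this section improves \cite[Theorem 4.1]{CS}. It is informative for all $\alpha>d-2$ throughout the consistent range, and does not require \eqref{S}. The exponent $\beta$ is optimal by Lemma \ref{lem:cont}(i) and Theorem \ref{thm:main}.

\begin{theorem}[H\"older estimate]\label{thm:holder}
On $\cA$, for all $z\in\Gamma$ and $x\in\cC_n$,
\[
|u_n(x)-g(z)|\le C\big(|x-z|^\beta+\kappa+\Lambda\eps^\beta\big).
\]
\end{theorem}

The proof comes at the end of the section. We first prove a decay estimate away from the labels, which will also be applied to the error. Put
\[
m_v(x,r)=r\,e_v(x,r),\qquad b_r=(\nu+\ell_1/r)^{1/2}.
\]
For $\ell_1\le r\le t(x)/2$ we have
\begin{equation}\label{bavg}
r^{-d}\int_{B(x,r)\cap\Omega}b^2\le Cb_r^2+o(1)\qquad\text{as }\eps\to0.
\end{equation}
The last term comes from the modulus of continuity of $\rho$ on $\bar\Omega$, and can be omitted under \eqref{S}. We also use the algebraic identity
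\begin{equation}\label{product}
E_n(\chi v)=a_n(v,\chi^2v)+\frac1{n^2\eps^2}\sum_{x,y}\gamma_\zeta(x)\eta_\eps(x-y)v(x)v(y)(\chi(x)-\chi(y))^2.
\end{equation}

\begin{lemma}[Decay]\label{lem:decay}
There are $c_1>0$ and $\theta\in(0,\frac12]$, with $\theta=\frac12$ under \eqref{S}, such that the following holds. Let $x\in X_n$ and $r_*\le R\le c_1t(x)$. Suppose that $v:\X_n\to\R$ and $\Theta\ge0$ satisfy
\begin{enumerate}
\item[(H1)] $|v-\tilde v|\le\ell_1(e_v(\cdot,\ell)+\Theta)$ on $X_n\cap B(x,R)$;
\item[(H2)] $|a_n(v,\phi)|\le\gamma_\zeta(x)r^db_r\Theta\,e_\phi(x,r)$ whenever $\ell_1\le r\le R$ and $\phi=0$ outside $B(x,r/2)$.
\end{enumerate}
Let $M=m_v(x,R)+Rb_R\Theta$. Then
\begin{align}
m_v(x,r)&\le C(r/R)^\theta M&&(r_*\le r\le R),\label{dec1}\\
\fint_{B(x,r)\cap\Omega}|\tilde v-v(x)|&\le C\Big(\frac{r+\Lambda\eps}R\Big)^\theta M&&(r_*\le r\le cR).\label{dec2}
\end{align}
\end{lemma}

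\begin{proof}
Write $m(r)=m_v(x,r)$. Choose $c_1\le\frac1{10}$ so small that $B(x,R)$ lies in $\Omega'$, and lies either in $\Omega$ or in one of finitely many boundary charts.

1. We prove a Caccioppoli inequality: for $\ell_1\le s\le R/6$ and $\omega\in\R$,
\begin{equation}\label{cacc}
m(s)^2\le Cs^{-d}\int_{B(x,5s)\cap\Omega}|\tilde v-\omega|^2+C\ell_1^2e_v(x,6s)^2+C(sb_s\Theta)^2.
\end{equation}
We may assume $\omega=0$. Let $\chi$ be a cutoff equal to $1$ on $B(x,2s)$ and to $0$ outside $B(x,3s)$, with $|\nabla\chi|\le2/s$. Put $Z=e_{\chi v}(x,6s)$ and
\[
W=s^{-d-2}\int_{B(x,4s)}v(y)^2\int\eta_\eps(y-y')\,d\mu_n(y')\,d\mu_n(y).
\]
Then $e_{\chi^2v}(x,6s)\le Z+C\sqrt W$. So \eqref{product} and (H2) give $Z^2\le Cb_s\Theta(Z+\sqrt W)+CW$, and thus $e_v(x,s)^2\le CZ^2\le CW+Cb_s^2\Theta^2$. For a vertex $y\in B(x,4s)$ and any $y_0\in\Omega\cap B(y,\ell)$, (H1) and Lemma \ref{lem:interp}(i) give
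\[
|v(y)|\le|\tilde v(y_0)|+C\ell_1\big(e_v(y_0,C\ell)+\Theta\big).
\]
Square this, average over $y_0$, insert the result in $W$ and use \eqref{mass}. This proves \eqref{cacc}.

2. We claim that there are $\tau,c_2\in(0,1)$ such that, if $N_0$ is large and $\eps_0$ is small, then for $r_*\le r\le R$,
\begin{equation}\label{step}
rb_r\Theta\le c_2m(r)\quad\Longrightarrow\quad m(\tau r)\le\tfrac12\tau^\theta m(r).
\end{equation}
Fix a small $\tau$ and suppose the claim fails. Then there is a sequence of counterexamples with $N\to\infty$, $\eps\to0$ and $rb_r\Theta/m(r)\to0$. Along it $b_r\to0$, because $r\ge\lambda\ell_1$.

Let $B'=B(0,1/(4L))$. The functions $\tilde v(\pi(x+r\,\cdot))/m(r)$, with their means subtracted, are bounded in $H^1(B')$. Along a subsequence they converge to some $V$, weakly in $H^1$ and strongly in $L^2$. By the Arzel\`a--Ascoli theorem we may assume that the sets $B'\cap r^{-1}(\Omega-x)$ converge to a set $O$ with $0\in\bar O$, which is $B'$ or the part of $B'$ above a Lipschitz graph. We may also assume that the coefficients $(\gamma_\zeta\rho^2)(\pi(x+r\,\cdot))/\gamma_\zeta(x)$ converge uniformly to a function $\mathsf a$ with $c\le\mathsf a\le C$.

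Let $\varphi\in C_c^\infty(B')$ and $\psi=\varphi((\cdot-x)/r)$. By (H2) and \eqref{mass}, $a_n(v,\psi)=o(\gamma_\zeta(x)r^{d-2}m(r))$. By Lemma \ref{lem:key} and \eqref{bavg}, the same holds for $a^\zeta(\tilde v,\psi)$. Hence $\int_O\mathsf a\nabla V\cdot\nabla\varphi=0$. The De Giorgi--Nash estimate for this Neumann problem gives $|V(y)-V(0)|\le C|y|^{2\theta}$ for $y\in O$ with $|y|\le c$. Here $C$, $c$ and $\theta\in(0,\frac12]$ depend only on the data. Under \eqref{S} the coefficient is uniformly Lipschitz and the graph is uniformly $C^2$, so we may take $2\theta=1$.

Now \eqref{cacc} with $s=\tau r$ gives $\limsup m(\tau r)/m(r)\le C\tau^{2\theta}$, with $C$ independent of $\tau$. This is a contradiction if $C\tau^\theta<\frac12$.

3. We always have $m(\tau r)\le\tau^{1-d/2}m(r)$. So \eqref{step} gives $m(\tau r)\le\frac12\tau^\theta m(r)+Crb_r\Theta$ in all cases. Since $rb_r\le(r/R)^{1/2}Rb_R$, iteration proves \eqref{dec1}. By (H1) and Lemma \ref{lem:interp}(i),
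\[
\sup_{B(x,r_*)\cap\Omega}|\tilde v-v(x)|\le\Lambda m(Cr_*)+\ell_1\Theta\le\Lambda(\eps/R)^\theta M.
\]
For $s\ge r_*$, the mean oscillation of $\tilde v$ on $B(x,s)\cap\Omega$ is at most $Cm(Cs)$, by the Poincar\'e inequality. Summing over dyadic $s$ between $r_*$ and $r$ proves \eqref{dec2}.
\end{proof}

By \eqref{EL} and Lemma \ref{lem:interp}(iii), the lemma applies to $v=u_n$ with $\Theta=0$. By \eqref{mass}, a fixed smooth function that is constant near each label has bounded energy. Using such functions as competitors and in \eqref{EL}, we get
\[
E_n(u_n)\le C,\qquad I:=\max_z|I_{n,z}|\le C.
\]
Thus for each $\tau>0$, uniformly in $\zeta$, \eqref{dec2} gives
\begin{equation}\label{equi}
\fint_{B(x,r)\cap\Omega}|\tilde u_n-u_n(x)|\le C_\tau(r+\Lambda\eps)^\theta\qquad(x\in X_n,\ t(x)\ge\tau,\ r\ge r_*).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
Let $\omega(r)=\max_{\cC_n\cap B(z,r)}|u_n-g(z)|$. Test \eqref{EL} with $u_n-g(z)$ truncated at the levels $\pm\omega(r+3\eps)$. Every edge contributes a nonnegative term, so
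\begin{equation}\label{trunc}
E_n(u_n;B(z,r))\le CI\,\omega(r+3\eps).
\end{equation}
Let $r_2\le r\le r_1$, where $r_2=\Lambda\eps$ with a sufficiently large power. By the maximum principle, $\omega(r)\le|u_n(x)-g(z)|$ for some $x\in\cC_n$ with $r\le|x-z|\le r+2\eps$. With $R=c_1r$,
\[
m_{u_n}(x,R)^2\le Cr^{2-d}(\zeta^{-1}+r^\alpha)E_n(u_n;B(z,4r))\le C(\kappa+r^\beta)E_n(u_n;B(z,4r)).
\]
Combine \eqref{dec2} on $B(x,cR)$, Lemma \ref{lem:label} on $B(z,2r)$, and \eqref{trunc}. This gives
\[
\omega(r)^2\le C(\kappa+r^\beta)\,\omega(5r).
\]
So $Q(r)=\omega(r)/(\kappa+r^\beta)$ satisfies $Q(r)^2\le CQ(5r)$ for $r_2\le r\le r_1$, and $Q(r)\le C$ for $r\ge r_1$. The supremum of $Q$ on $[r_2,\infty)$ is finite, and is therefore at most $C$. For $r<r_2$ we use $\omega(r)\le\omega(r_2)$.
\end{proof}

\section{Proofs of the convergence results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:rate}}
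We work on $\cA$. The claims about $\cC_n$ are in Lemma \ref{lem:interp}(ii). Write $\delta=1/N+\kappa+\Lambda\eps^{\beta_1}$, where the power in $\Lambda$ may grow from line to line. We may assume that $\delta$ is small. We will often use that $\eps t^{\beta-1}\le C\eps^{\beta_1}$ where $t\ge\eps$.

Let $s=\max\{r_*,r_0(\zeta-1)^{-1/\alpha}\}$. Then $\gamma_\zeta=\gamma$ on $\{t\ge s\}$, and $s^\beta\le r_*^\beta+C\eps^{2-d}/\zeta\le C\delta$. Let $\chi$ be a smooth cutoff at scale $s$, equal to $0$ on $\{t\le s\}$ and to $1$ on $\{t\ge2s\}$. Define $U=g(z)+\chi(u-g(z))$ near each $z\in\Gamma$, and $U=u$ elsewhere. By Lemma \ref{lem:cont},
\[
|\nabla^jU|\le Ct^{\beta-j}\one_{\{t\ge s\}}\quad(j=1,2),\qquad|\cL U|\le Cs^{-d}\one_{\{t\le2s\}}.
\]
Since $U$ satisfies the Neumann condition, $a^\zeta(\phi,U)=\int_\Omega\phi\,\cL U$ for Lipschitz $\phi$. Let $w=u_n-U$. It vanishes on $\Gamma$.

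\emph{1. Energy estimate.} By \eqref{EL}, $E_n(w)=-a_n(w,U)$. Lemma \ref{lem:key} gives $E_n(w)\le C(T_1+T_2)$, where
\[
T_1=s^{-d}\int_{\{t\le2s\}}|\tilde w|,\qquad T_2=\int_{\Omega\cap\{t\ge s/2\}}e_w(\cdot,\ell)\,b\,t^{1-d}.
\]
Lemma \ref{lem:label} gives $T_1^2\le C\delta E_n(w)$. By \eqref{fubini},
\[
T_2^2\le CE_n(w)\int_{\Omega\cap\{t\ge s/2\}}b^2t^{\beta-d}\le CE_n(w)\Big(\nu+\ell+\ell^2\int_\ell^1r^{\beta-3}dr\Big)\le C\delta E_n(w).
\]
Hence
\begin{equation}\label{energy}
E_n(w)+T_1+T_2\le C\delta.
\end{equation}

\emph{2. Local energy estimate.} Let $x\in\cC_n$ with $t(x)\ge C_2s$, where $C_2$ is large. We apply Lemma \ref{lem:decay} to $w$ with $R=c_1t(x)$ and $\Theta=Ct(x)^{\beta-1}$. Condition (H1) follows from Lemma \ref{lem:interp}(iii), \eqref{mass} and the bound on $\nabla U$. For $\phi$ as in (H2), we have $a_n(w,\phi)=-a_n(\phi,U)$ and $\int\tilde\phi\,\cL U=0$. So (H2) follows from Lemma \ref{lem:key} and \eqref{bavg}. By \eqref{energy},
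\[
M^2\le Ct(x)^\beta\big(E_n(w)+\nu+\ell_1t(x)^{\beta-1}\big)\le C\delta\,t(x)^\beta.
\]
Since $\theta=\frac12$, we obtain
\begin{equation}\label{morrey}
m_w(x,r)^2\le C\delta\,r\,t(x)^{\beta-1}\quad(r_*\le r\le R),\qquad\fint_{B(x,2r_*)\cap\Omega}|\tilde w-w(x)|\le C\delta.
\end{equation}

\emph{3. Duality.} Fix a deterministic $\eps$-net of $\Omega\cap\{t\ge C_2s\}$ with at most $Cn$ points. For each of its points $x'$, take $f\ge0$ with $\int_\Omega f=1$ and $\psi$ as in Lemma \ref{lem:cont}(iii), with center $x'$ and radius $r_*$. The function $\Psi=\chi\psi$ satisfies the same derivative bounds as $\psi$, and $|\cL\Psi-f|\le Cs^{-d}\one_{\{t\le2s\}}$. Also $a^\zeta(U,\Psi)=\int\Psi\,\cL U=O(s^\beta)$. By Lemma \ref{lem:fluct}, outside an event of probability $Cn^{-2}$, we therefore have for every net point
\begin{equation}\label{dual1}
|a_n(w,\Psi)|=|a_n(U,\Psi)|\le C\delta.
\end{equation}
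Choose $x'$ within $\eps$ of $x$. By \eqref{morrey} and the bound on $T_1$,
\begin{equation}\label{dual2}
w(x)=\int_\Omega f\tilde w+O(\delta)=a^\zeta(\tilde w,\Psi)+O(\delta).
\end{equation}
By Lemma \ref{lem:key},
\[
|a^\zeta(\tilde w,\Psi)-a_n(w,\Psi)|\le C\int_{\Omega\cap\{t\ge s/2\}}e_w(\cdot,\ell)\Big(b+\frac\ell\varrho\Big)\varrho^{1-d}.
\]
Outside $B(x,R/2)$ we have $\varrho\ge ct$, so this region contributes at most $CT_2$. Split $B(x,R/2)$ into dyadic annuli and an inner ball of radius comparable to $r_*$. By \eqref{bavg} and \eqref{morrey}, these contribute at most
\[
C\sum_rb_r\,m_w(x,r)\le C\sqrt\delta\sum_r\big((\nu r+\ell_1)\,t(x)^{\beta-1}\big)^{1/2}\le C\sqrt\delta\,\big(\sqrt\nu+\Lambda\eps^{\beta_1/2}\big)\le C\delta.
\]
Here $r$ runs over the at most $C\lambda$ numbers $2^{-i}R\ge r_*$. Together with \eqref{dual1} and \eqref{dual2}, this gives $|u_n(x)-u(x)|=|w(x)|\le C\delta$.

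\emph{4. Points near the labels.} If $|x-z|<C_2s$ with $z\in\Gamma$, then $u_n(x)$ and $u(x)$ are both within $C\delta$ of $g(z)$, by Theorem \ref{thm:holder} and Lemma \ref{lem:cont}(i). \qed

\subsection{Proof of Theorem \ref{thm:lower}}
Throughout we discard events whose probability tends to zero. In particular we work on $\cA$.

(i) Lemma \ref{lem:label} with $r=r_1$ and the Poincar\'e inequality for $\tilde u_n$ give $(\osc g)^2\le C(1+\kappa)E_n(u_n)$. By \eqref{EL}, $E_n(u_n)\le CI$. Hence $I\ge c/(1+\kappa)$. Choose $z$ with $|I_{n,z}|=I$, and define $\omega$ as in Section \ref{sec:reg}. The label $z$ has at most $CN$ neighbors, so
\[
I=|a_n(u_n,\one_{\{z\}})|\le\frac{C\zeta}{n\eps^2}\,\omega(3\eps).
\]
Let $r=\eps^{\beta'/\beta}$. If $d\ge3$, then $\lambda\le n\eps^2$, and we get $\omega(3r)\ge c\kappa I$. If $d=2$, let $\phi$ equal $1$ on $B(z,3\eps)$, vanish outside $B(z,r)$, and be affine in $\log|x-z|$ in between. By \eqref{tails}, $\mathbb E\,\Xi_k^2\le C/N$. So Markov's inequality gives
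\[
E_n(\phi)\le\frac{C\zeta}{\lambda^2}\sum_{|k-z|\le2r}\frac{\eps^2(1+\Xi_k^2)}{(|k-z|+\eps)^2}\le\frac{C\zeta}\lambda.
\]
By \eqref{trunc}, $I^2=a_n(u_n,\phi)^2\le C\zeta\lambda^{-1}I\omega(3r)$. So again $\omega(3r)\ge c\kappa I$. In both cases $\omega(3r)\ge c\min\{\kappa,1\}$, while $|u-g(z)|\le C\eps^{\beta'}$ on $B(z,3r)$.

(ii) By Lemma \ref{lem:cont}(i) and (ii), for some $z\in\Gamma$ we have $|u-g(z)|\ge c\eps^\beta$ on a ball of radius $c\eps$ inside $B(z,\eps)$. This ball contains a sample point, and there $u_n=g(z)$ because $\zeta=\infty$.

\smallskip
For the other two parts let $w=u_n-u$ and $\Delta_n\psi(x)=\int K_\psi(x,\cdot)\,d\mu_n$, with $K_\psi$ as in \eqref{kernel}. Let $\mathbf n$ be the outer normal. For fixed $\psi\in C^{2,\sigma}(\bar\Omega)$ vanishing near $\Gamma$, we have in probability
\begin{equation}\label{layer}
a_n(u,\psi)=-\frac\eps2\int_{\partial\Omega}\gamma\rho^2\int\eta(\xi)\,|\xi\cdot\mathbf n|\,(\xi\cdot\nabla u)(\xi\cdot\nabla\psi)\,d\xi\,dS+o(\eps).
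\end{equation}
Indeed, the left side is a $U$-statistic times $1-1/n$, and its variance is $O(n^{-1}+n^{-2}\eps^{-d})=o(\eps^2)$. To compute its mean, extend the functions across $\partial\Omega$ with the same regularity and write the two points as $y\pm\eps\xi/2$. The symmetrized integrand is $\eta(\xi)\big[\gamma\rho^2(\xi\cdot\nabla u)(\xi\cdot\nabla\psi)\big](y)+O(\eps^{1+\sigma})$. The point $y$ ranges over $\Omega$ with a layer of width $\eps|\xi\cdot\mathbf n|/2+O(\eps^2)$ removed. The integral over all of $\Omega$ is $a(u,\psi)=0$, and \eqref{layer} follows.

(iii) We may assume $N\eps\ge1$. Then no site is thin and the graph is connected. We may also assume $\se:=\err\le\eps$. Choose $\psi$ equal to $u$ near $\partial\Omega$ and to $0$ near $\Gamma$. Since $u$ is not constant, unique continuation from Cauchy data shows that $\nabla u\not\equiv0$ on $\partial\Omega$. So \eqref{layer} and \eqref{EL} give $|a_n(w,\psi)|\ge c\eps$.

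Let $\Sigma$ be the boundary layer of width $2\eps^{3/4}$. Take a cutoff $\chi$ that vanishes within $\eps^{3/4}$ of $\partial\Omega$ and on a fixed neighborhood of $\Gamma$, and equals $1$ near the support of $\psi$ outside $\Sigma$. By \eqref{mass} we can arrange $E_n(\chi)\le C\eps^{-3/4}$, so that $\se^2E_n(\chi)\le C\se$. Given $x_i$, the mean of $\Delta_n\psi(x_i)$ is $O(1/\eps)$ within $2\eps$ of $\partial\Omega$ and $O(1)$ elsewhere. Its standard deviation is at most $C/(\eps\sqrt N)\le C\eps^{-1/2}$. Hence $\int_\Sigma|\Delta_n\psi|\,d\mu_n\le C$, and
\[
|a_n((1-\chi)w,\psi)|=2\Big|\int(1-\chi)w\,\Delta_n\psi\,d\mu_n\Big|\le C\se.
\]
Let $v$ be $\chi w$ or $\chi^2w$. Let $\varphi$ be $\psi$, or $u$ made constant near the labels by a fixed modification away from the support of $\chi$. Then $e_v(\cdot,\ell)$ vanishes within $\ell$ of $\partial\Omega$, and $|\int\tilde v\,\cL\varphi|\le C\se$. So Lemma \ref{lem:key} gives
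\[
|a_n(v,\varphi)|\le C\se+C(\sqrt\nu+\ell)E_n(v)^{1/2}.
\]
By \eqref{product}, $E_n(\chi w)\le|a_n(\chi^2w,u)|+C\se$. Also $E_n(\chi^2w)\le2E_n(\chi w)+C\se$. It follows that $E_n(\chi w)\le C(\se+\nu+\ell^2)$, and then
\[
c\eps\le|a_n(w,\psi)|\le C(\se+\nu+\ell^2)=C(\se+1/N)+o(\eps).
\]

(iv) We may take $\Gamma=\{z_0,z_1\}$ and $g(z_i)=i$. Choose a smooth density $\rho\le2/|\Omega|$ equal to $1/|\Omega|$ on a small ball $B_1$ around $z_1$, and to a small constant $\rho_0$ on a small ball $B_0$ around $z_0$. Below, $C_*$ and $c_*$ denote constants that depend only on $\Omega,\Gamma,\gamma,\eta$. By (iii), it suffices to prove $\err\ge c/N$ when $N\eps$ is bounded. Then $\nu\sim1/N$ and $\ell^2=o(1/N)$.

By the strong maximum principle and Hopf's lemma, $0<u<1$ on $\bar\Omega\setminus\Gamma$. Choose $\varphi_i\in C_c^\infty(0,1)$ with $\int\varphi_i^2=1$, such that $\chi_i=\varphi_i(u)$ is supported in $B_i\setminus\{z_i\}$. Let $f\in C_c^\infty(0,1)$ satisfy $f'=\varphi_0^2-\varphi_1^2$. Since $a(u,f(u))=0$, the number $m=\int\chi_i^2\gamma\rho^2|\nabla u|^2>0$ does not depend on $i$.

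Let $\se$ be the maximum of $|w|$ over the vertices outside a small fixed neighborhood of $\Gamma$. If $N\ge C\log n$, the graph is connected. Otherwise $\ell=o(1/N)$, and $\se\le\err+C\ell$ by our choice of $u_n$. In both cases $\se\le\err+o(1/N)$. We compare the energies $W_i=E_n(\chi_iw)$.

If $F'\in C_c^\infty(0,1)$ and $|v|\le C\se$ near the support of $F'(u)$, Taylor's formula on each edge gives
\[
a_n(u,F'(u)v)=a_n(F(u),v)+O(\se).
\]
By \eqref{product} and \eqref{EL}, $W_i=-a_n(u,\chi_i^2w)+O(\se)$. The gradient of $f(u)$ vanishes near $\partial\Omega$, so \eqref{layer} yields
\begin{equation}\label{W01}
W_0-W_1=-a_n(f(u),w)+O(\se)=a_n(f(u),u)+O(\se)=O(\se)+o(1/N).
\end{equation}
With $F'=\varphi_1$ we have $W_1=-a_n(\chi_1w,F(u))+O(\se)$. Apply Lemma \ref{lem:key}. Away from $\partial\Omega$, a lower bound on $\rho$ enters its constant only through \eqref{local}, at sites near the support of $\nabla F(u)$. So $W_1\le C_*(mW_1/N)^{1/2}+O(\se)$, and
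\begin{equation}\label{W1}
W_1\le C_*m/N+O(\se).
\end{equation}

It remains to bound $W_0$ from below. Let $X'$ be the set of sample points $x$ in the support of $\chi_0$ with $\int\eta_\eps(x-\cdot)\,d\mu_n\le2\rho_0\int\eta$. It omits only $o(n)$ of the points in that support. On $X'$ we have $\Delta_n(\chi_0w)=-\chi_0\Delta_nu+O(\se/\eps)$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{W0}
\eps^2\int_{X'}\chi_0^2\gamma^{-1}|\Delta_nu|^2\,d\mu_n\le C_*\rho_0W_0+O(\se).
\end{equation}
Condition on two distinct sample points in $B_0\setminus\{z_0\}$. The values of $\eps\sqrt N\Delta_nu$ at these points are sums of independent terms of size $O(N^{-1/2})$, with means $O(\eps\sqrt N)=o(1)$. By the central limit theorem they converge to independent centered Gaussians, with variances $\rho_0\gamma^2|\nabla u|^2\int\eta^2\xi_1^2\,d\xi$ evaluated at the two points. By the second moment method, empirical averages of bounded continuous functions of $(x,\eps\sqrt N\Delta_nu(x))$ over $X'$ converge in probability. Truncating the square, we see that the left side of \eqref{W0} is at least $c_*m/N$. Thus
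\[
W_0\ge\frac{c_*m}{\rho_0N}-O(\se).
\]
For small $\rho_0$, this together with \eqref{W01} and \eqref{W1} gives $\se\ge c/N$. \qed

\subsection{Proof of Theorem \ref{thm:main}}
Assume (a). We show that $\err\to0$ along any sequence of configurations in $\cA$. The functions $\tilde u_n$ are uniformly bounded. By Lemma \ref{lem:interp}(i) and \eqref{fubini}, every subsequence has a further subsequence that converges, weakly in $H^1$ and strongly in $L^2$, to some $u_\infty$. Since $\zeta\to\infty$, \eqref{fubini} also gives $u_\infty\in H^1_\gamma$. Lemma \ref{lem:label} gives $\fint_{B(z,r)}|u_\infty-g(z)|\le Cr^{\beta/2}$, so $u_\infty$ has trace $g$. Since $b\to0$ in $L^2$ away from $\Gamma$, Lemma \ref{lem:key} and \eqref{EL} give $a(u_\infty,\psi)=0$ for all $\psi\in C_c^\infty(\bar\Omega\setminus\Gamma)$. By density, $u_\infty=u$.

Thus $\tilde u_n\to u$ in $L^2$. By \eqref{equi} and the continuity of $u$,
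\begin{equation}\label{away}
\max_{\cC_n\cap\{t\ge\tau\}}|u_n-u|\to0\qquad\text{for every }\tau>0.
\end{equation}
Apply the maximum principle in the balls $B(z,\tau)$. With Lemma \ref{lem:cont}(i), it shows that $\err$ exceeds the maximum in \eqref{away} by at most $C\tau^\beta$. Hence $\err\to0$. Since $\P(\cA)\to1$, this and Lemma \ref{lem:interp}(ii) prove (b).

Clearly (b) implies (c). Assume (c). We have $\cC_n=\Gamma$ with probability at least $(1-C\eps^d)^n$, so $N\to\infty$. Then $\P(\cA)\to1$. On $\cA$, \eqref{equi} gives $|u_n(x)-u_n(y)|\le C_\tau(|x-y|+\Lambda\eps)^\theta$ for vertices in $\{t\ge\tau\}$. Since $\mu_n\to\mu$ weakly, (c) now implies \eqref{away} in probability. As above, $\err\to0$ in probability. Theorem \ref{thm:lower}(i) then forces $\kappa\to0$, which is (a).

Suppose (a) holds and $N\ge C\log\log n$ with $C$ large. By the Borel--Cantelli lemma, (G1) and (G2) hold for all large $n$. The event (G3) depends only on the pair $(n',\eps')=(2^i,2^{-j})$. For fixed large $i$, the failure probabilities $C\exp(-c2^{i-jd})$ of the pairs that occur have sum at most $Ci^{-2}$. So almost surely $\cA$ holds for all large $n$, and the limits in (b) hold almost surely.

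Finally, suppose $N\le c\log\log n$ with $c$ small. Let $n_j=j^{2j}$ and $V_j=\{t\le2\eps_{n_j}\}$, so that $n_j\mu(V_j)\le\frac12\log j$ for large $j$. The events $\{x_i\notin V_j\text{ for }n_{j-1}<i\le n_j\}$ are independent and have probability at least $1/j$. So infinitely many of them occur. Since $\sum_jn_{j-1}\mu(V_j)<\infty$, the first $n_{j-1}$ points avoid $V_j$ for all large $j$. Hence $\cC_{n_j}=\Gamma$ infinitely often. \qed

\appendix
\section{Background material and concentration estimates}

\subsection{Lipschitz domains and lattice boundaries}\label{app:back}
A bounded Lipschitz domain has a two-sided collar \cite{LV,Licht}. This is a bi-Lipschitz map $\Upsilon$ from $\partial\Omega\times[-1,1]$ onto a neighborhood of $\partial\Omega$, with $\Upsilon(x,0)=x$, such that $\Upsilon(x,s)\in\Omega$ exactly when $s<0$. Let $\Omega'=\Omega\cup\Upsilon(\partial\Omega\times[0,\frac12))$. Define $\pi$ to be the identity on $\Omega$, and $\pi(\Upsilon(x,s))=\Upsilon(x,-s)$ for $s\ge0$. Then $\pi$ is Lipschitz on $\Omega'$ and bi-Lipschitz on $\Omega'\setminus\Omega$. Composing with $\pi$ shows that nearby points of $\Omega$ are joined in $\bar\Omega$ by curves of comparable length. It also gives the Sobolev--Poincar\'e inequalities on small sets $B(x,r)\cap\Omega$, $x\in\Omega$, with the gradient integrated over $B(x,Lr)\cap\Omega$.

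For the elliptic estimates we refer to \cite{GT}. At a Lipschitz boundary, the De Giorgi--Nash estimates for the Neumann problem follow from the interior ones by flattening and even reflection.

Kesten's lemma \cite{Kesten,Timar} states the following. If $A\subset\Z^d$ is finite and $*$-connected, then the $*$-neighbors of $A$ that are joined to infinity by a nearest-neighbor path avoiding $A$ form a nearest-neighbor connected set.

\subsection{Concentration estimates}\label{app:conc}
In the \emph{Poisson model} the sample is replaced by a Poisson process of intensity $n\mu$, each point keeping mass $1/n$. Conditioning on the number of points shows that probabilities in the original model are at most $C\sqrt n$ times those in the Poisson model. The same applies to the first $n'$ points.

\begin{proof}[Proof of Lemma \ref{lem:event}]
1. We claim that in both models
\begin{equation}\label{tails}
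\P(D_k>m)\le Ce^{-cNm}\quad(m=1,2,\dots),\qquad\P(\sqrt N\,\Xi_k>\tau)\le Ce^{-c\tau}\quad(\tau>0).
\end{equation}
If $m$ given sites are bad, then at least $cm$ nearby sites with disjoint sets $S_j$ are thin. These can be chosen in at most $C^m$ ways. The union of their sets contains less than half its expected number of points, which has probability at most $e^{-cNm}$ by Chernoff's bound. There are at most $C^m$ sets that are $*$-connected, have $m$ sites, and lie within $Cm\eps$ of $k$. Summing over the size gives the first bound, since $N\ge N_0$.

The sets in the definition of $\Xi_k$ form a Vapnik--Chervonenkis class. Condition on the number $m$ of points in $B(k,5\eps)$. Then $N\Xi_k\le|m-\mathbb Em|+\sqrt m\,V$, where $V$ is the supremum of the normalized empirical process over this class. It satisfies $\P(V>\tau)\le Ce^{-\tau^2}$ \cite[Theorem 2.14.9]{VW}. Since $\mathbb Em\le CN$, Bernstein's inequality gives the second bound. Its constants depend only on $d$ and $\max\rho$.

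By \eqref{tails}, $\mathbb E(D_k^{2d+2}-1)\le Ce^{-cN}$. Markov's inequality now gives the claim about (G3).

2. Suppose $n>\eps^{-6d}$. Then $N\nu\ge n^{2/3}$. Outside an event of probability $Cn\exp(-cn^{1/3})$, no site is thin and $\Xi_k\le\sqrt\nu$ for all $k$. This gives (G1) and (G2).

3. Suppose $n\le\eps^{-6d}$, so that $\log n\le6d\lambda$. By \eqref{tails}, with probability at least $1-n^{-5}$, every cluster has at most $C\lambda/N$ sites and $\sqrt N\,\Xi_k\le C\lambda$ for all $k$. This gives (G1). Define $\hat D_k$ like $D_k$, using only clusters with at most $C\lambda/N$ sites. Consider separately the two families
\[
N^4\,\Xi_k^8\,\one_{\{\sqrt N\Xi_k\le C\lambda\}}\qquad\text{and}\qquad N^4\hat D_k^{8d+8}\,\one_{\{\hat D_k>1\}}.
\]
The first has means at most $C(d,\max\rho)$. The second has means at most $1$, and vanishes unless $N\le C\lambda$. Both are bounded by $\Lambda$. In the Poisson model each variable depends on the points in a region that meets at most $\Lambda$ of the other regions. So each family splits into at most $\Lambda$ independent subfamilies.

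By Bernstein's inequality, the sum of either family over a ball of radius $2\ell$ is at most twice its mean plus $\Lambda$, with probability at least $1-n^{-5}$. The powers in $\Lambda$ here do not depend on $p$, so we may choose $p$ with $\lambda^{pd}\ge\Lambda$. We take a union bound over the at most $Cn$ relevant balls centered at sites and return to the original model. This gives (G2).
\end{proof}

\begin{lemma}\label{lem:fluct}
Assume \eqref{S}. Let $U,\Psi\in C^2(\bar\Omega)$ be deterministic, with gradients vanishing on $\{t\le r_*\}$. Suppose they satisfy the derivative bounds of Lemma \ref{lem:cont}\emph{(ii)} and \emph{(iii)} respectively, with $r=r_*$. Then $|a_n(U,\Psi)-a^\zeta(U,\Psi)|\le\Lambda\eps^{\beta_1}$ with probability at least $1-n^{-3}$.
\end{lemma}

\begin{proof}
Write $a_n(U,\Psi)=\iint H\,d\mu_n\,d\mu_n$. The kernel $H$ vanishes on the diagonal, and
\[
|H(x,y)|\le C\eps^{\beta_1-1}\varrho(x)^{1-d}\,\eta_\eps(x-y)\,\one_{\{t(x)\ge r_*/2\}}\le C\eps^{-2d}.
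\]
By Taylor's formula,
\[
\Big|\iint H\,d\mu\,d\mu-a^\zeta(U,\Psi)\Big|\le C\eps^{\beta_1-1}\int_{\Omega\cap\{t\ge r_*/2\}}\varrho^{1-d}\Big(\frac\eps\varrho+\one_{\{\dist(\cdot,\partial\Omega)\le2\eps\}}\Big)\le C\lambda\eps^{\beta_1}.
\]
Suppose $n>\eps^{-6d}$. The mean of $a_n(U,\Psi)$ is within $\eps$ of $\iint H\,d\mu\,d\mu$. By the bounded differences inequality, a deviation of $\eps$ from the mean has probability at most $2\exp(-cn\eps^{4d+2})\le2\exp(-cn^{1/6})$.

Otherwise we use the Poisson model, in which the mean is exactly $\iint H\,d\mu\,d\mu$. The variables $Z_k=\iint_{Q_k\times\Omega}H\,d\mu_n\,d\mu_n$ satisfy $|Z_k|\le C\eps^{\beta_1-1+d}\varrho(k)^{1-d}(1+\Xi_k)^2$. Replace them by $Z_k\one_{\{\Xi_k\le C\lambda\}}$. By \eqref{tails}, this changes their sum with probability at most $n^{-5}$, and changes its mean by at most $\eps$. The new variables split into boundedly many independent families. By Hoeffding's inequality, with probability at least $1-n^{-5}$ their sum deviates from its mean by at most
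\[
\Lambda\eps^{\beta_1-1}\Big(\sum_{k}\eps^{2d}\varrho(k)^{2-2d}\Big)^{1/2}\le\Lambda\eps^{\beta_1}.
\]
Here the sum is over cells that meet $\Omega\cap\{t\ge r_*/2\}$.
\end{proof}

\end{document}
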